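\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xs}{x^\star}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal Tracking in the Control of Dynamic Hopf Bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berglund showed that a scalar feedback can remove the delay in the slow
passage through a Hopf bifurcation, by steering the system onto a new
equilibrium branch of square-root type. We construct a different
feedback, which needs weaker hypotheses and tracks such a branch more
accurately. At slow time $\tau\geq\eps^{2/3}$ after the bifurcation, where
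$\eps$ is the drift rate, the error is of order
$\eps\tau^{-1/2}+\eps^2\tau^{-5/2}$, with no oscillatory transient. We
prove matching lower bounds on every dyadic time window, among smooth
feedbacks leaving at most two eigenvalues on the imaginary axis. In this
class the best uniform error is of order $\eps^{1/3}$. It can be attained
if and only if the Hopf mode is controllable and the drift of the vector
field is not parallel to the control direction.
\end{abstract}

\noindent
\emph{Mathematics Subject Classification.} 34E15, 34H20, 93D15.

\noindent
\emph{Key words and phrases.} Dynamic bifurcations, bifurcation delay,
feedback control, singular perturbations, nilpotent focus, Li\'enard
equation.


\section{Introduction}

Consider a device governed by $\dot x=f(x,\lambda)$ and operated at a
stable equilibrium $\xs(\lambda)$. As the device wears out, its parameter
drifts according to $\lambda=\tau=\eps t$, with $\eps$ small. Suppose that
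stability is lost in a Hopf bifurcation at $\lambda=0$. If $f$ is
analytic, nothing is visible at that moment. The state stays near $\xs$
during a slow time of order one, and then jumps away \cite{Sh,Ne1}.
Nonlinear feedback terms can make the static bifurcation supercritical
\cite{Ae,AF}, but they leave this delay in place.

Berglund \cite{B1} (see also \cite{BS,B2}) found a remedy for the system
\begin{equation}\label{main}
\eps\frac{dx}{d\tau}=f(x,\tau)+b\,u(x,\tau),\qquad x\in\R^n,
\end{equation}
where the vector $b$ is given. His feedback $u$ is smooth, independent of
$\eps$ and zero on $\xs$. It creates a double zero eigenvalue at $\tau=0$
and a stable branch $x_+(\tau)$ at distance of order $\sqrt\tau$ from
$\xs(\tau)$. Solutions follow $\xs$ for $\tau<0$ and $x_+$ for $\tau>0$,
so that the bifurcation can be observed in time. He bounds the tracking
error by a constant times
\begin{equation}\label{old}
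\frac{\eps}{|\tau|},\qquad \eps^{1/3},\qquad
\frac{\eps}{\tau}+\frac{\eps^{1/2}}{\tau^{1/4}}\,e^{-\kappa\tau^2/\eps}
\end{equation}
for $\tau\leq-\eps^{2/3}$, $|\tau|\leq\eps^{2/3}$ and $\tau\geq\eps^{2/3}$
respectively. Besides controllability of the Hopf mode, he assumes that
$f$ is analytic, that its nonlinear terms satisfy a nondegeneracy
condition, and that one particular component of $d\xs/d\lambda$ is nonzero.

To our knowledge, this is still the best result on the problem. Later
work deals with neighbouring questions, such as the maximal delay without
control \cite{Ne2}, the control of folds and canard cycles \cite{JS,JK},
and optimal forcing near a cusp at fixed parameter values \cite{Mi}. We
improve on \cite{B1} in three ways.
\begin{enumerate}
\item \emph{Hypotheses.} The field $f$ need only be $C^2$, and its
nonlinear terms are arbitrary. The condition on the velocity becomes
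$\partial_\lambda f(0,0)\notin\R b$, which fails in codimension $n-1$
instead of codimension one.
\item \emph{Accuracy.} The last bound in \eqref{old} becomes
$\eps\tau^{-1/2}+\eps^2\tau^{-5/2}$. At $\tau=\sqrt\eps$, for instance,
this replaces $\eps^{3/8}$ by $\eps^{3/4}$. The feedback of \cite{B1}
cannot achieve this.
\item \emph{Optimality.} In a class of feedbacks containing both
constructions, the new bounds are sharp up to a constant factor, and the
new condition on the drift is necessary.
\end{enumerate}

The gain comes from a quadratic damping term which is removed in
\cite{B1}. This term gives strong damping on the side selected by the
drift. With the right coefficient, it also cancels the leading lag behind
$x_+$.

Several ingredients are borrowed. The double zero eigenvalue, the
division into three time regions, and the use of the sign of an energy to
select a potential well are due to Berglund \cite{B1}. We realize the
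closed loop by input--output linearization \cite{Is}. At the bifurcation
point it has a nilpotent focus \cite{DRSZ}, whose principal part is the
modified Emden equation. The Lyapunov function of Section~\ref{ssec_stab}
is adapted from a known first integral of that equation \cite{CSL}.

Section~\ref{sec_pro} states the results. We build the feedback in
Section~\ref{sec_des} and analyse the time-dependent system in
Section~\ref{sec_sdp}. The lower bounds are proved in
Section~\ref{sec_low}. Section~\ref{sec_qp} contains an example and
describes the limits of the results.


\section{The Problem and Main Results}\label{sec_pro}

We make the following hypotheses.

\medskip\noindent
\textbf{(H1) Smoothness.} The function $f$ is of class $C^r$, with
$2\leq r\leq\infty$, near $(0,0)\in\R^n\times\R$.

\medskip\noindent
\textbf{(H2) Hopf point.} We have $f(0,0)=0$. The matrix
$A=\partial_xf(0,0)$ has simple eigenvalues $\pm i\omega_0\neq0$, and its
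other eigenvalues have negative real part.

\medskip
Since $A$ is invertible, a $C^r$ branch of equilibria $\xs(\lambda)$ passes
through the origin. We will not need the eigenvalues to cross the axis
transversally. In suitable coordinates $A=\operatorname{diag}(A_-,A_0)$
and $b=(b_-,b_0)$, where
$A_0=\bigl(\begin{smallmatrix}0&\omega_0\\-\omega_0&0\end{smallmatrix}\bigr)$
and $A_-$ is Hurwitz (all its eigenvalues have negative real part).

\medskip\noindent
\textbf{(H3) Controllability.} $b_0\neq0$.

\medskip\noindent
\textbf{(H4) Unmatched drift.} $\partial_\lambda f(0,0)\notin\R b$.

\medskip
After a rotation, $b_0=(0,\beta_0)$. The velocity hypothesis of \cite{B1}
says that the last component of ${\xs}'(0)$ is nonzero. It implies (H4),
because the next-to-last component of $\partial_\lambda f(0,0)=-A{\xs}'(0)$
is then nonzero, while that of $b$ vanishes.

Given a second branch $x_+(\lambda)$, $\lambda\geq0$, let
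$X(\tau)=\xs(\tau)$ for $\tau\leq0$ and $X(\tau)=x_+(\tau)$ for $\tau>0$.
The \emph{tracking error} of a solution of \eqref{main} is
$d(\tau)=\|x(\tau)-X(\tau)\|$. We compare it with
\begin{equation}\label{E}
E(\tau,\eps)=
\begin{cases}
\eps|\tau|^{-1}, & \tau\leq-\eps^{2/3},\\
\eps^{1/3}, & |\tau|<\eps^{2/3},\\
\eps\tau^{-1/2}+\eps^2\tau^{-5/2}, & \tau\geq\eps^{2/3}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm1}
Assume (H1)--(H4). There exist
\begin{itemize}
\item constants $T,M>0$ and a neighbourhood $\mathcal N$ of $0$ in $\R^n$,
\item a feedback $u(x,\lambda)$ of class $C^{r-1}$, analytic if $f$ is,
with $u(\xs(\lambda),\lambda)=0$,
\item a continuous branch $x_+(\lambda)$, $0\leq\lambda\leq T$, of
equilibria of $f+bu$, with
$\|x_+(\lambda)-\xs(\lambda)\|/\sqrt\lambda\to K>0$ as $\lambda\to0+$,
\end{itemize}
such that the following holds. For each $\lambda\in[-T,T]$, the point
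$X(\lambda)$ is an asymptotically stable equilibrium of $f+bu$. For each
$\tau_0\in[-T,0)$ there are $c_1,\eps_0>0$ such that, for $0<\eps<\eps_0$,
every solution of \eqref{main} with $x(\tau_0)\in\mathcal N$ exists up to
time $T$ and satisfies
\begin{equation}\label{upper}
d(\tau)\leq M\,E(\tau,\eps)\qquad\text{for }\
\tau_0+c_1\eps|\ln\eps|\leq\tau\leq T .
\end{equation}
\end{theorem}

Since $E\leq2\eps/\tau$ for $\tau\geq\eps^{2/3}$, this implies the main
theorem of \cite{B1}.

For the converse we take $f$ of class $C^\infty$. A $C^\infty$ feedback
$u(x,\lambda)$, defined near the origin, is called \emph{admissible} if it
has the following properties.
\begin{itemize}
\item[(A1)] It vanishes on $\xs(\lambda)$, and the Jacobian
$\hat A(\lambda)$ of $f+bu$ at $\xs(\lambda)$ is Hurwitz for small
$\lambda<0$.
\item[(A2)] The field $f+bu$ has a continuous branch of equilibria
$x_+(\lambda)$, $\lambda\geq0$, with
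$\|x_+(\lambda)-\xs(\lambda)\|/\sqrt\lambda\to K>0$.
\item[(A3)] At most two eigenvalues of $\hat A(0)$, counted with
multiplicity, lie on the imaginary axis.
\end{itemize}
Properties (A1) and (A2) express the control task. Property (A3) is
automatic if $n=2$. The feedbacks of Theorem~\ref{thm1} and of \cite{B1}
are admissible.

\begin{theorem}\label{thm2}
Let $f$ be $C^\infty$ and satisfy (H2), and let $u$ be admissible. For
every sufficiently small $T>0$, one of the following holds.
\begin{enumerate}
\item[(a)] For every family of solutions of \eqref{main} on $[-T,T]$,
\[
\eps^{-1/3}\max_{|\tau|\leq T}d(\tau)\to\infty\qquad\text{as }\eps\to0 .
\]
\item[(b)] Hypotheses (H3) and (H4) hold, and there is $c>0$ such that,
for small $\eps$ and $\eps^{2/3}\leq|\tau|\leq T/2$, every solution
defined between the times $\tau$ and $2\tau$ satisfies
\begin{equation}\label{lower}
\max_{1\leq s\leq2}d(s\tau)\geq c\,E(\tau,\eps).
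\end{equation}
\end{enumerate}
\end{theorem}

Thus an admissible feedback either does worse than $\eps^{1/3}$ uniformly
in time, or is no better than \eqref{upper} on any dyadic window. Taking
$\tau=\eps^{2/3}$ in \eqref{lower}, we obtain the following.

\begin{cor}
No admissible feedback has solutions with tracking error $o(\eps^{1/3})$
on a fixed interval around $\tau=0$. The error $O(\eps^{1/3})$ can be
attained if and only if (H3) and (H4) hold.
\end{cor}


\section{Design of the Feedback Control}\label{sec_des}

\subsection{Choice of Coordinates}

\begin{lemma}\label{lem_l}
There is a row vector $\ell$ with
\[
\ell b=0,\qquad \ell Ab\neq0,\qquad \ell\,\partial_\lambda f(0,0)=1,
\]
such that $A_\ell=A-b(\ell Ab)^{-1}\ell A^2$ leaves
$V=\ker\ell\cap\ker\ell A$ invariant and is Hurwitz on $V$.
\end{lemma}

\begin{proof}
If $\ell b=0$ and $\ell Ab\neq0$, then $\ell$ and $\ell A$ are independent,
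$\ell A_\ell=\ell A$ and $\ell AA_\ell=0$. Hence $V$ is invariant, and the
characteristic polynomial of $A_\ell$ is $s^2$ times that of $A_\ell|_V$.

Let $\ell_0$ be the next-to-last coordinate. Then $\ell_0b=0$,
$\ell_0Ab=\omega_0\beta_0\neq0$ and $\ell_0A^2=-\omega_0^2\ell_0$, so that
$A_{\ell_0}|_V=A_-$. By continuity, $A_\ell|_V$ is Hurwitz for all $\ell$
near $\ell_0$ in the hyperplane $\ell b=0$. By (H4), some of these
satisfy $\ell\,\partial_\lambda f(0,0)\neq0$. It remains to rescale $\ell$,
which does not change $A_\ell$.
\end{proof}

Choose an $(n-2)\times n$ matrix $\Pi$ with $\ker\ell\cap\ker\Pi=\R b$, and
set
\[
\xi=\ell\,(x-\xs(\lambda)),\qquad \eta=\ell f(x,\lambda),\qquad
y=\Pi\,(x-\xs(\lambda)).
\]
These are local $C^r$ coordinates, because their differential
$(\ell,\ell A,\Pi)$ is invertible. Write $\Pi f=Y(\xi,\eta,y,\lambda)$.
Since $\Pi b=0$, the matrix $\partial_yY(0)=\Pi A(\Pi|_V)^{-1}$ is similar
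to $A_\ell|_V$, and hence Hurwitz. Thus the equation $Y(\xi,0,y,\lambda)=0$
has a local solution $y=\bar y(\xi,\lambda)$, with $\bar y(0,\lambda)=0$.
We put $v=y-\bar y(\xi,\lambda)$; this variable is absent if $n=2$.

We work in a small box $\mathcal U$ around the origin in the variables
$(\xi,\eta,v,\lambda)$.

\subsection{Choice of $u(x,\lambda)$}

Let $D=\xi^2+\lambda^2$, and define
\begin{equation}\label{u}
u(x,\lambda)=
\frac{\lambda\xi-\xi^3-(2\xi+D)\eta-\ell\,\partial_xf(x,\lambda)f(x,\lambda)}
{\ell\,\partial_xf(x,\lambda)\,b}.
\end{equation}
The denominator is nonzero near the origin. The function $u$ has the
stated regularity and vanishes on $\xs$. For fixed $\lambda$, the closed
loop is exactly
\begin{equation}\label{frozen}
\begin{split}
\dot\xi&=\eta,\\
\dot\eta&=\lambda\xi-\xi^3-(2\xi+D)\eta,\\
\dot v&=Y(\xi,\eta,\bar y+v,\lambda)-\partial_\xi\bar y\;\eta .
\end{split}
\end{equation}
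We give $v$ a Euclidean norm adapted to $\partial_yY(0)$. If $\mathcal U$
is small, there are then $\kappa,C>0$ such that
\begin{equation}\label{vfrozen}
\frac{d|v|}{dt}\leq-\kappa|v|+C|\eta| .
\end{equation}

Let $x_+(\lambda)$ be the point $(\xi,\eta,v)=(\sqrt\lambda,0,0)$. It is an
equilibrium, and $\|x_+-\xs\|/\sqrt\lambda$ has a positive limit. The
linearization of \eqref{frozen} at $X(\lambda)$ is block triangular. Its
$v$-block is Hurwitz, and the other block has characteristic polynomial
\[
s^2+\lambda^2s+|\lambda|\quad(\lambda\leq0),\qquad
s^2+(2\sqrt\lambda+\lambda+\lambda^2)s+2\lambda\quad(\lambda>0).
\]
Hence $X(\lambda)$ is asymptotically stable for $\lambda\neq0$, and
(A1)--(A3) hold.

\subsection{Stability for $\lambda\leq0$}\label{ssec_stab}

\begin{prop}\label{prop_stab}
There are $T>0$ and a compact neighbourhood $\mathcal N$ of the origin
such that, for every $\lambda\in[-T,0]$, the orbits of \eqref{frozen}
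starting in $\mathcal N$ stay in the interior of $\mathcal U$ and converge
to $\xs(\lambda)$. This equilibrium is asymptotically stable also for
$\lambda=0$.
\end{prop}

\begin{proof}
The variable $Z=\xi^2-\lambda+(1+i)\eta$ satisfies
$\dot Z=-(1+i)(\xi Z+D\eta)$. Since $\re Z-\im Z=\xi^2+|\lambda|\geq0$, we
may take $\arg Z\in[-3\pi/4,\pi/4]$. Moreover, $Z=0$ only if
$\xi=\eta=\lambda=0$. The function $W=|Z|e^{-\arg Z}$, extended by $0$ at
$Z=0$, is continuous, and
\[
\frac{d}{dt}\ln W=\re\frac{(1+i)\dot Z}{Z}=-\frac{2D\eta^2}{|Z|^2}\leq0 .
\]
Therefore $|Z(t)|\leq e^\pi|Z(0)|$. As $\xi^2\leq\sqrt2|Z|$ and
$|\eta|\leq|Z|$, this bound and \eqref{vfrozen} confine the orbit to the
interior of $\mathcal U$ if $\mathcal N$ and $T$ are small. They also give
stability at $\lambda=0$.

By LaSalle's principle, $\xi\eta=0$ on the limit set. Along an orbit in
this set $\xi$ is thus constant, so $\eta=0$ and $\xi(\xi^2+|\lambda|)=0$.
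Hence $(\xi,\eta)\to0$, and $v\to0$ by \eqref{vfrozen}.
\end{proof}

The stability lemma in Section~4.2 of \cite{B1} states that the
coefficient of $\xi\eta$ in the normal form must vanish for the origin to
be stable. The case $\lambda=0$ above shows that this is not necessary.
The construction in \cite{B1} uses only the sufficiency part of that lemma.


\section{Slowly Drifting Parameter}\label{sec_sdp}

In this section we prove \eqref{upper}. A prime denotes $d/d\tau$, and
\[
h=\eps^{1/3},\qquad \theta=|\tau|+h^2 .
\]
The three time regions are separated by $\tau=-L_0h^2$ and $\tau=Lh^2$.
The large constants $L_0$ and $L$ are chosen in this order, and $\eps$ is
taken small last. Constants denoted by $C$ do not depend on $\eps$,
$\tau_0$ or $T$. They may depend on $L_0$ and $L$ only once these are fixed.

\subsection{Reduction of the Equation}

Let $\sigma(\tau)=\ell{\xs}'(\tau)$ and $p=\eta-\eps\sigma$. With the
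feedback \eqref{u}, equation \eqref{main} gives
\begin{equation}\label{red}
\begin{split}
\eps\xi'&=p,\\
\eps p'&=\tau\xi-\xi^3-(2\xi+D)p+\eps\rho,\\
\eps v'&=Y(\xi,p+\eps\sigma,\bar y+v,\tau)-\partial_\xi\bar y\;p
-\eps(\Pi{\xs}'+\partial_\lambda\bar y),
\end{split}
\end{equation}
where $D=\xi^2+\tau^2$ and
$\rho=\ell\,\partial_\lambda f(x,\tau)-(2\xi+D)\sigma-\eps\sigma'$. The
function $R(\tau)=\ell\,\partial_\lambda f(\xs(\tau),\tau)-\tau^2\sigma(\tau)$
is $C^1$, and $R(0)=1$. With $\tau_+=\max(\tau,0)$, we have in $\mathcal U$
\begin{align}
|\rho-R|&\leq C(|\xi|+|p|+|v|+\eps),\label{rho}\\
\eps|v|'&\leq-\kappa|v|+C(|p|+\eps),\label{v}\\
d(\tau)&\leq C(|\xi-\sqrt{\tau_+}|+|p|+|v|+\eps).\label{d}
\end{align}
We take $\mathcal U$ so small that $|\rho-1|\leq\frac12$ and
$|R-1|\leq\frac1{10}$ for small $\eps$.

We will use two elementary lemmas. The first is the classical first-order
approximation of the slow solution \cite{VBK}.

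\begin{lemma}\label{lem_slow}
Let $B(\tau)$ and $g(\tau)$ be $C^1$ on $[\tau_a,\tau_b]$, with $B(\tau)$
Hurwitz. If $\eps w'=Bw+\eps g+O(|w|^2+\eps^2)$ and $|w(\tau_a)|$ is small
enough, then for some $\kappa_1>0$
\[
w=-\eps B^{-1}g+O\bigl(\eps^2+e^{-\kappa_1(\tau-\tau_a)/\eps}\bigr).
\]
\end{lemma}

\begin{proof}
The function $\tilde w=w+\eps B^{-1}g$ satisfies
$\eps\tilde w'=B\tilde w+O(|\tilde w|^2+\eps^2)$. Use the Lyapunov function
$\tilde w^{T}Q(\tau)\tilde w$, where $B^TQ+QB=-I$.
\end{proof}

\begin{lemma}\label{lem_comp}
Let $N$ and $w>0$ be Lipschitz functions such that $\eps N'\leq-kN+g$,
$\eps|w'|\leq kw/2$ and $g\leq kw/2$. If $N\leq w$ initially, then
$N\leq w$ at all later times.
\end{lemma}

\begin{proof}
We have $\eps(N-w)'\leq-k(N-w)$.
\end{proof}

Fix $\tau_0\in[-T,0)$. By Proposition~\ref{prop_stab}, compactness of
$\mathcal N$ and continuous dependence, all solutions starting in
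$\mathcal N$ enter any given small ball around $\xs(\tau_0)$ within a slow
time $O(\eps)$. We then apply Lemma~\ref{lem_slow} to $w=(\xi,p,v)$, up to
time $\tau_0/2$. If $c_1$ is large, we find at
$\tau_1=\tau_0+c_1\eps|\ln\eps|$ that
\begin{equation}\label{init}
\xi=\frac{\eps R}{|\tau_1|}+O(\eps^2),\qquad p=O(\eps^2),\qquad
|v|\leq C\eps .
\end{equation}
The $O(\eps^2)$ terms depend on $\tau_0$. The constant $C$ does not,
because the $v$-equation has no term linear in $\xi$ and its $v$-block is
uniformly Hurwitz.

Lemma~\ref{lem_comp}, applied to \eqref{v} with $w$ a multiple of
$\eps/\sqrt\theta$, now shows that for any $B_1\geq1$
\begin{equation}\label{slave}
|p|\leq B_1\frac{\eps}{\sqrt\theta}\ \text{ on }[\tau_1,\tau]
\quad\Longrightarrow\quad
|v|\leq CB_1\frac{\eps}{\sqrt\theta}\ \text{ on }[\tau_1,\tau].
\end{equation}
The bounds proved below keep the solution inside $\mathcal U$, so that it
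exists up to time $T$.

\subsection{Before the Bifurcation}

We introduce the energy
\begin{equation}\label{H}
H=\tfrac12p^2+\tfrac14\xi^4-\tfrac12\tau\xi^2-\eps R\,\xi .
\end{equation}

\begin{prop}\label{prop_before}
If $L_0$ is large and $T$ is small, then for $\tau_1\leq\tau\leq-L_0h^2$
\begin{equation}\label{before}
0<\xi\leq\frac{2\eps}{|\tau|},\qquad |p|\leq\frac{\eps}{2\sqrt{|\tau|}},
\qquad H\leq-\frac{\eps^2}{8|\tau|}.
\end{equation}
\end{prop}

\begin{proof}
Let $L_0^{3/2}\geq4$, and set
\[
\alpha=\xi-\frac{\eps R}{|\tau|},\qquad \beta=p-\frac{\eps^2}{\tau^2},\qquad
N^2=|\tau|\alpha^2+\beta^2 .
\]
By \eqref{init}, $N(\tau_1)=O(\eps^2)$. As long as
$N\leq\eps/(4\sqrt{|\tau|})$, we have
$0.65\,\eps\leq|\tau|\xi\leq1.35\,\eps$, and the bound on $p$ in
\eqref{before} holds. Then \eqref{slave} and \eqref{rho} give
$|\rho-R|\leq C\eps/|\tau|$. Using $R=1+O(\tau)$, we get from \eqref{red}
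\[
\begin{split}
\eps\alpha'&=\beta+O(\eps^2/|\tau|),\\
\eps\beta'&=\tau\alpha-(2\xi+D)\beta+O(\eps^2/|\tau|+\eps^3/|\tau|^3).
\end{split}
\]
Since $2\xi+D>0$ and $|\tau|$ decreases, this yields
$(N^2)'\leq CN(\eps/|\tau|+\eps^2/|\tau|^3)$. Hence
\[
N(\tau)\leq N(\tau_1)+C\Bigl(\eps\ln\frac{T}{|\tau|}+\frac{\eps^2}{\tau^2}\Bigr)
\leq N(\tau_1)+C\bigl(\sqrt T+L_0^{-3/2}\bigr)\frac{\eps}{\sqrt{|\tau|}} .
\]
For large $L_0$ and small $T$ and $\eps$, the right-hand side is below
$\eps/(5\sqrt{|\tau|})$. The assumed bound on $N$ therefore persists up to
$-L_0h^2$. Finally,
\[
H=\tfrac12p^2+\tfrac12|\tau|\alpha^2+\tfrac14\xi^4-\frac{\eps^2R^2}{2|\tau|}
\leq\Bigl(\frac18+\frac1{32}+\frac1{16}-\frac25\Bigr)\frac{\eps^2}{|\tau|}
\leq-\frac{\eps^2}{8|\tau|}.\qedhere
\]
\end{proof}

Together with \eqref{slave} and \eqref{d}, this gives
$d\leq C\eps/|\tau|$ in the first region.

\subsection{During the Bifurcation}

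We now use the variable $Z=\xi^2-\tau+(1+i)p$. It satisfies
\begin{gather}
\xi^2-\tau=\re Z-\im Z,\qquad p=\im Z,\label{Zinv}\\
\eps Z'=-(1+i)\xi Z+i\eps+(1+i)\bigl[\eps(\rho-1)-Dp\bigr].\label{Z}
\end{gather}

\begin{prop}\label{prop_during}
There is $L\geq16$ such that, for small $\eps$ and
$-L_0h^2\leq\tau\leq Lh^2$,
\[
0<\xi\leq Ch,\qquad |p|+|v|\leq Ch^2 .
\]
Moreover, $|Z|\leq\tau/4$ at $\tau=Lh^2$.
\end{prop}

\begin{proof}
Let $L$ be arbitrary for the moment, and write $C_L$ for constants
depending on it.

\emph{Step 1: The energy stays negative.} As long as $H<0$, the variable
$\xi$ cannot vanish, and so it remains positive. Also,
\[
\tfrac12p^2+\tfrac14\xi^4<\tfrac12Lh^2\xi^2+2h^3\xi,
\]
so that $\xi\leq C_Lh$ and $|p|\leq C_Lh^2$. By \eqref{slave} and
\eqref{rho}, we get $|v|\leq C_Lh^2$ and $|\rho-R|+|\rho-1|\leq C_Lh$. Thus
\[
H'=-\frac{2\xi+D}{\eps}\,p^2-\frac12\xi^2+(\rho-R)p-\eps R'\xi\leq C_Lh^3 .
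\]
Over the whole region, $H$ can increase by at most $C_Lh^5$. It starts
at or below $-h^4/(8L_0)$, so it stays negative if $\eps$ is small.

\emph{Step 2: A second Lyapunov function.} Let
$\Lambda=\frac12|Z|^2-\eps\xi$. We have $\re(i\bar Z)=p=\eps\xi'$. Hence
the term $i\eps$ in \eqref{Z} cancels the derivative of $\eps\xi$, and
\[
\Lambda'\leq-\frac{\xi}{\eps}|Z|^2
+\sqrt2\,|Z|\Bigl(|\rho-1|+\frac{D|p|}{\eps}\Bigr)\leq C_Lh^3 .
\]
By \eqref{before}, $\Lambda(-L_0h^2)\leq C_2h^4$ with $C_2$ independent of
$L$. So $\Lambda(Lh^2)\leq(C_2+1)h^4$ for small $\eps$. By \eqref{Zinv},
$\xi^2\leq\tau+\sqrt2|Z|$. The number $z=|Z(Lh^2)|/h^2$ thus satisfies
\[
\tfrac12z^2\leq C_2+1+(L+\sqrt2\,z)^{1/2}.
\]
This forces $z=O(L^{1/4})$, and so $z\leq L/4$ if $L$ is large.
\end{proof}

By \eqref{d}, we have $d\leq Ch$ in the second region.

\subsection{After the Bifurcation}

\begin{prop}\label{prop_after}
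If $T$ is small, then for $Lh^2\leq\tau\leq T$ we have $\xi\geq\sqrt\tau/2$,
$|v|\leq C\eps/\sqrt\tau$ and
\begin{equation}\label{after}
|\xi^2-\tau|+\Bigl|p-\frac{\eps}{2\sqrt\tau}\Bigr|
\leq C\Bigl(\eps+\frac{\eps^2}{\tau^2}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: A first estimate.} As long as $|Z|\leq\tau/2$, relation
\eqref{Zinv} gives $\tau/4\leq\xi^2\leq2\tau$ and $|p|\leq\tau/2$. Hence
$\xi\geq\sqrt\tau/2$ by continuity, $D\leq3\tau$, and $v$ stays small by
\eqref{v}. For small $T$, equation \eqref{Z} implies
\[
\eps|Z|'\leq-\xi|Z|+2\eps+\sqrt2\,D|Z|\leq-\tfrac14\sqrt\tau\,|Z|+2\eps .
\]
Lemma~\ref{lem_comp} applies with $w=\frac14L^{3/2}\eps/\sqrt\tau$, because
$L^{3/2}\geq64$ and $w(Lh^2)=Lh^2/4$. Since $w\leq\tau/4$, the bound
$|Z|\leq w$ holds up to time $T$. With \eqref{Zinv}, \eqref{slave} and
\eqref{rho}, it follows that
\begin{equation}\label{first}
|\xi-\sqrt\tau|\leq\frac{C\eps}{\tau},\qquad
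|p|+|v|\leq\frac{C\eps}{\sqrt\tau},\qquad |\rho-1|\leq C\sqrt\tau .
\end{equation}

\emph{Step 2: Cancellation of the lag.} Let
$\tilde Z=Z-(1+i)\eps/(2\sqrt\tau)$. Since $(1+i)^2=2i$, equation \eqref{Z}
becomes
\[
\eps\tilde Z'=-(1+i)\xi\tilde Z+i\eps\Bigl(1-\frac{\xi}{\sqrt\tau}\Bigr)
+(1+i)\Bigl[\frac{\eps^2}{4\tau^{3/2}}+\eps(\rho-1)-Dp\Bigr].
\]
By \eqref{first},
\[
\eps|\tilde Z|'\leq-\tfrac12\sqrt\tau\,|\tilde Z|
+C\sqrt\tau\Bigl(\eps+\frac{\eps^2}{\tau^2}\Bigr).
\]
Initially $|\tilde Z|\leq Ch^2$. Lemma~\ref{lem_comp}, with $w$ a large
multiple of $\eps+\eps^2/\tau^2$, gives
$|\tilde Z|\leq C(\eps+\eps^2/\tau^2)$. This proves \eqref{after}, since
$\xi^2-\tau=\re\tilde Z-\im\tilde Z$ and $p-\eps/(2\sqrt\tau)=\im\tilde Z$.
\end{proof}

Now $|\xi-\sqrt\tau|\leq|\xi^2-\tau|/\sqrt\tau\leq CE$. By \eqref{d} and
\eqref{first}, we have $d\leq CE$ in the third region as well. This
completes the proof of Theorem~\ref{thm1}.


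\section{Lower Bounds}\label{sec_low}

From now on, $u$ is an arbitrary admissible feedback. We keep the notation
$h=\eps^{1/3}$, but redefine $\xi$, $p$ and $\rho$.

\subsection{Center Manifold Reduction}

The matrix $\hat A=\hat A(0)$ is singular, since otherwise $\xs$ would be
the only equilibrium branch through the origin. As
$\hat A=A+b\,\partial_xu(0,0)$, its kernel is the line spanned by
$A^{-1}b$. By (A1) and (A3), zero is either a simple eigenvalue or a double
one with a Jordan block, and all other eigenvalues have negative real part.

Let $e=x-\xs(\tau)$, and regard \eqref{main} as an autonomous system for
$(e,\tau,\eps)$ in the fast time $t=\tau/\eps$. We use the following form
of the center manifold theorem \cite{Ca,Va}. For any finite $m$, there is
a local center manifold of class $C^m$, and it contains all equilibria
near the origin. While a solution stays near the origin, its distance
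$\vartheta$ from this manifold decays exponentially in $t$. We take $m=10$.

\emph{The double eigenvalue.} Choose independent row vectors $z_1,z_2$ with
$z_1\hat A=z_2$ and $z_2\hat A=0$, and let $\xi=z_1e$ and $p=\eps\xi'$. Both
$p$ and $\eps p'$ are smooth functions of $(e,\tau,\eps)$. Their linear
parts are $z_2e-\eps z_1{\xs}'(0)$ and $\eps R_0$ respectively, where
\[
R_0=-z_2\,{\xs}'(0).
\]
Thus $(\xi,p,\tau,\eps)$ are coordinates on the center manifold, and
solutions near the origin satisfy
\begin{equation}\label{gen}
\eps\xi'=p,\qquad
\eps p'=\varphi(\xi,\tau)+p\,\Gamma(\xi,p,\tau)
+\eps\rho(\xi,p,\tau,\eps)+O(\vartheta).
\end{equation}
Here $\varphi(0,\tau)=0$, $\partial_\xi\varphi(0)=\Gamma(0)=0$ and
$\rho(0)=R_0$.

The branch $x_+$ lies on the manifold, at $p=\eps=0$ and
$\xi=\xi_+(\tau)$. By (A2), $\xi_+/\sqrt\tau$ has a nonzero limit, which we
make equal to $1$ by rescaling $z_1$ and $z_2$. The identity
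$\varphi(\xi_+,\tau)=0$ then forces the coefficient of $\xi^2$ in $\varphi$
to vanish, and those of $\tau\xi$ and $\xi^3$ to be opposite. So there are
constants $a$ and $\gamma$ with
\begin{equation}\label{exp}
\begin{split}
\varphi&=a(\tau\xi-\xi^3)+O(|\tau|\xi^2+\xi^4+\tau^2|\xi|),\\
\Gamma&=-\gamma\xi+O(|p|+|\tau|+\xi^2).
\end{split}
\end{equation}
If $a\neq0$, the implicit function theorem, applied to $\xi/\sqrt\tau$ as a
function of $\sqrt\tau$, gives $\xi_+=\sqrt\tau+O(\tau)$ and
$\xi_+'=O(\tau^{-1/2})$. We set $\xi_+=0$ for $\tau\leq0$. Since $f+bu$
vanishes at $X(\tau)$,
\begin{equation}\label{dlow}
|\xi-\xi_+|\leq Cd,\qquad |p|\leq C(d+\eps).
\end{equation}

\emph{The simple eigenvalue.} Let $\xi=z_1e$, where $z_1\neq0$ and
$z_1\hat A=0$. The same reasoning gives
\begin{equation}\label{gen1}
\eps\xi'=O(|\tau\xi|+|\xi|^3+\eps+\vartheta),\qquad
\xi_+/\sqrt\tau\to1,\qquad |\xi-\xi_+|\leq Cd .
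\end{equation}

\subsection{Necessary Conditions}

\begin{prop}\label{prop_nec}
Let $T$ be small. Suppose that, along a sequence $\eps\to0$, there are
solutions on $[-T,T]$ with $d\leq C_0h$. Then zero is a double eigenvalue,
$a\neq0$ and $R_0\neq0$. Moreover, (H3) and (H4) hold.
\end{prop}

\begin{proof}
The solutions stay near the origin. Hence $\vartheta$ is exponentially
small in $1/\eps$ for $\tau\geq-3T/4$.

\emph{Step 1: The eigenvalue is double.} Otherwise \eqref{gen1} shows that
$\xi'$ is bounded on $[0,Lh^2]$, for any fixed $L$. So $\xi$ changes by
$O(h^2)$ on this interval, while $\xi_+$ changes by $(\sqrt L+o(1))h$. For
large $L$, this contradicts $d\leq C_0h$.

\emph{Step 2: The inner limit.} Put $\tau=h^2s$, $\xi=hU$ and $p=h^2P$. On
compact $s$-intervals, $U$ and $hP$ are bounded by \eqref{dlow}. Equation
\eqref{gen} becomes
\[
\frac{dU}{ds}=P,\qquad
\frac{dP}{ds}=a(sU-U^3)-\gamma UP+R_0+O\bigl(h(1+P^2)\bigr).
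\]
In particular $|dP/ds|\leq C(1+|P|)$. By the mean value theorem, $P$ is
bounded at some point of the interval, and by Gronwall's lemma it is
bounded throughout. Hence a subsequence of the $U$ converges, locally in
$C^1$, to a function satisfying
\begin{equation}\label{inner}
U_{ss}+\gamma UU_s=a(sU-U^3)+R_0,\qquad
\sup_{s\in\R}|U-\sqrt{s_+}|<\infty .
\end{equation}

\emph{Step 3: $a\neq0$.} If $a=0$, then
$U_s+\frac12\gamma U^2=R_0s+\text{const}$. As $U$ is bounded for $s<0$, we
must have $R_0=0$. As $U\sim\sqrt s$ for $s\to+\infty$, we must then have
$\gamma=0$. But now $U$ is affine, which contradicts \eqref{inner}.

\emph{Step 4: $R_0\neq0$.} Let $\mu(\tau)=-\partial_\xi\varphi(0,\tau)$. The
eigenvalues of the linearization of \eqref{gen} at $\xi=p=\eps=0$ are
eigenvalues of $\hat A(\tau)$. By (A1), we have $\mu>0$ and
$\Gamma(0,0,\tau)<0$ for $\tau<0$. Thus $a>0$,
$\mu=a|\tau|+O(\tau^2)$ and $\mu'<0$.

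Suppose that $R_0=0$. Then $\chi(\tau)=\rho(0,0,\tau,0)/\mu(\tau)$ is $C^1$
up to $\tau=0$. Let $\alpha=\xi-\eps\chi$ and $N^2=\mu\alpha^2+p^2$.
Lemma~\ref{lem_slow}, applied on $[-3T/4,-T/2]$, gives $N(-T/2)=O(\eps^2)$.
For $\tau\geq-T/2$,
\[
\eps\alpha'=p-\eps^2\chi',\qquad \eps p'=-\mu\alpha+\Gamma(0,0,\tau)p+q,
\]
where
\[
|q|\leq C\bigl(|\tau|\xi^2+|\xi|^3+(|p|+\eps)(|\xi|+|p|+\eps)\bigr).
\]
As long as $N\leq\eps$ and $\tau\leq-h^2$, we have
$|\xi|\leq C\eps/\sqrt{|\tau|}$ and $|q|\leq C\eps^2/\sqrt{|\tau|}$. Hence
$(N^2)'\leq CN\eps/\sqrt{|\tau|}$, and $N\leq O(\eps^2)+C\eps\sqrt T$.

For small $T$, the bound $N\leq\eps$ thus persists up to $\tau=-h^2$. At
that time $\xi=O(h^2)$ and $p=O(h^3)$, so the limit satisfies
$U(-1)=U_s(-1)=0$. Since $R_0=0$, uniqueness gives $U\equiv0$, again
contradicting \eqref{inner}.

\emph{Step 5: The hypotheses.} If $b_0=0$, the left eigenvectors of $A$
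for $\pm i\omega_0$ annihilate $b$. Then $0$ and $\pm i\omega_0$ are all
eigenvalues of $\hat A$, against (A3). If $\partial_\lambda f(0,0)\in\R b$,
then ${\xs}'(0)\in\R A^{-1}b=\ker\hat A$. Then
$R_0=-z_1\hat A{\xs}'(0)=0$, against Step 4.
\end{proof}

\subsection{Estimates on a Dyadic Window}

\begin{prop}\label{prop_win}
Assume that zero is a double eigenvalue and that $a\neq0$. Let $T$ and
$\eps$ be small and $h^2\leq|\tau|\leq T/2$. For any solution defined
between $\tau$ and $2\tau$, let $\Delta=\max_{1\leq s\leq2}d(s\tau)$. Then
\begin{align}
|R_0|\frac{\eps}{|\tau|}&\leq C\Bigl(\Delta+\frac{\eps}{\sqrt{|\tau|}}\Bigr)
&&\text{if }\tau<0,\label{wneg}\\
\frac{\eps}{\sqrt\tau}+\frac{\eps^2}{\tau^{5/2}}
+\Bigl|R_0-\frac\gamma2\Bigr|\frac{\eps}{\tau}&\leq C\Delta
&&\text{if }\tau>0.\label{wpos}
\end{align}
\end{prop}

\begin{proof}
We use repeatedly that $\eps\leq|\tau|^{3/2}$. The left-hand sides are
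$O(\sqrt{|\tau|})$, so we may assume that $\Delta\leq\sqrt{|\tau|}$. The
solution then stays near the origin, and $\xi,p=O(\sqrt{|\tau|})$. On the
interval $J$ between $\frac54\tau$ and $\frac74\tau$, the distance
$\vartheta$ is exponentially small in $|\tau|/\eps\geq1/h$. In particular,
$\vartheta=O(\eps\sqrt{|\tau|})$ there.

\emph{Step 1: The bound $\eps/\sqrt\tau$.} Let $\tau>0$. Since
$\eps\|x'\|\leq Cd$, property (A2) gives, for some $c>0$,
\[
c\sqrt\tau\leq\|x_+(2\tau)-x_+(\tau)\|\leq2\Delta+C\tau\Delta/\eps .
\]
Hence $\eps/\sqrt\tau\leq C\Delta$.

\emph{Step 2: A bound on $p$.} Let $\tau$ have either sign. We have
$\varphi(\xi_+,\cdot)=0$, and $\partial_\xi\varphi=O(|\tau|)$ in the region
considered. So $\varphi=O(|\tau|\Delta)$ along the solution, and on $J$
\begin{equation}\label{pgron}
\eps|p'|\leq C\bigl(\sqrt{|\tau|}\,|p|+|\tau|\Delta+\eps\bigr).
\end{equation}
Every point of $J$ lies in a subinterval of length $\eps/(2\sqrt{|\tau|})$.
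On this subinterval $\xi$ varies by at most $C(\Delta+\eps/|\tau|)$. By the
mean value theorem,
\begin{equation}\label{pb}
|p|\leq C\bigl(\sqrt{|\tau|}\,\Delta+\eps/\sqrt{|\tau|}\bigr)
\end{equation}
at one of its points. By \eqref{pgron} and Gronwall's lemma, \eqref{pb}
holds on the whole subinterval with a larger $C$, and hence on $J$.

\emph{Step 3: Test functions.} By \eqref{pb}, both $p^2$ and $|\tau p|$ are
$O(|\tau|\Delta+\eps\sqrt{|\tau|})$. So \eqref{gen} and \eqref{exp} give,
on $J$,
\begin{equation}\label{weak}
\eps^2\xi''+\tfrac12\gamma\eps(\xi^2)'-\eps R_0
=O\bigl(|\tau|\Delta+\eps\sqrt{|\tau|}\bigr).
\end{equation}
We evaluate this at time $s\tau$, multiply by a fixed function
$\psi\in C_c^\infty(\frac54,\frac74)$, integrate over $s$, and move the
derivatives onto $\psi$.

If $\tau<0$, then $\xi=O(\Delta)$. The first two terms of \eqref{weak}
contribute $O(\eps^2\Delta/\tau^2+\eps\Delta^2/|\tau|)=O(|\tau|\Delta)$.
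Choosing $\int\psi\neq0$ proves \eqref{wneg}.

If $\tau>0$, then $\xi(s\tau)=\sqrt{s\tau}+O(\Delta+\tau)$ and
$\xi(s\tau)^2=s\tau+O(\sqrt\tau(\Delta+\tau))$. The remainders contribute
\[
O\bigl((\eps^2\tau^{-2}+\eps\tau^{-1/2})(\Delta+\tau)\bigr)
=O(\tau\Delta+\eps\sqrt\tau).
\]
By Step 1, $\eps\sqrt\tau=O(\tau\Delta)$. We are left with
\[
\eps\Bigl(\frac\gamma2-R_0\Bigr)\int\psi\,ds
-\frac{\eps^2}{4\tau^{3/2}}\int s^{-3/2}\psi\,ds=O(\tau\Delta).
\]
The functions $1$ and $s^{-3/2}$ are linearly independent, so $\psi$ can be
chosen to make either integral vanish but not the other. The two choices
bound the last two terms in \eqref{wpos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If (a) fails, Proposition~\ref{prop_nec} shows that (H3) and (H4) hold,
that $R_0\neq0$, and that Proposition~\ref{prop_win} applies. For $\tau>0$,
\eqref{lower} follows from \eqref{wpos}. For $\tau<0$ it follows from
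\eqref{wneg}, whose last term is absorbed by the left-hand side when $T$
is small.
\end{proof}


\section{Qualitative Properties and Limitations}\label{sec_qp}

\begin{itemize}
\item \emph{The quadratic damping is needed.} By \eqref{wpos}, the bound
\eqref{upper} can hold only if $\gamma=2R_0\neq0$. The feedback \eqref{u}
has $\gamma=2$ and $R_0=1$. The feedback of \cite{B1} has $\gamma=0$ by
construction, and $a,R_0\neq0$. Its error is therefore at least of order
$\eps/\tau$ on every dyadic window after the bifurcation. No finer
analysis of that feedback could give Theorem~\ref{thm1}.

\item \emph{No oscillations.} With the feedback \eqref{u}, the signal $\xi$
is positive for all $\tau\geq\tau_1$. By \eqref{after}, it is strictly
increasing on $[L'\eps^{2/3},T]$ if $L'$ is large and $T$ is small.

\item \emph{An example.} Consider
\[
\dot x_1=\lambda-x_1,\qquad \dot x_2=\lambda x_2+x_3,\qquad
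\dot x_3=-x_2+\lambda x_3+u .
\]
It violates both the nondegeneracy and the velocity hypotheses of
\cite{B1}, because $f$ is affine in $x$ and $\xs=(\lambda,0,0)$. It
satisfies (H1)--(H4). With $\ell=(1,1,0)$, we get $\xi=x_1-\lambda+x_2$,
$\eta=\lambda-x_1+\lambda x_2+x_3$ and
\[
u=\lambda\xi-\xi^3-(2\xi+\xi^2+\lambda^2)\eta
+\lambda-x_1+(1-\lambda^2)x_2-2\lambda x_3 .
\]
The branch is selected here by the drift of a stable, uncontrollable mode.

\item \emph{Dependence on the model.} As in \cite{B1}, the feedback depends
on $\lambda$ and is tuned to the system. Formula \eqref{u} uses $f$ itself
rather than finitely many Taylor coefficients, and it need not be
polynomial. It makes the opposite branch $\xi=-\sqrt\lambda$ unstable. We
have not treated modelling errors or noise.

\item \emph{Remaining cases.} For $n\geq3$, Theorem~\ref{thm2} says nothing
about feedbacks which move further eigenvalues onto the imaginary axis.
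When (H4) fails, it excludes the rate $\eps^{1/3}$ but does not identify
the best rate.
\end{itemize}


\end{document}
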